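\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{fac}[defn]{Fact}
\newtheorem*{mainthm}{Theorem 1.1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gt}{\mathfrak t}
\newcommand{\gp}{\mathfrak p}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\numberwithin{equation}{section}

\title{On the uniqueness of canonical metrics on\\ transversely K\"ahler foliations}
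\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a compact manifold with a transversely holomorphic foliation, transverse K\"ahler-Einstein metrics are unique up to automorphisms. The same holds for the extremal metrics in a basic class if the foliation is taut. Without tautness it fails, even for constant scalar curvature, in every complex codimension $m\ge3$.
\end{abstract}

\section{Introduction}

This paper extends the uniqueness theorem for Sasaki-Einstein metrics from Reeb foliations to arbitrary transversely K\"ahler foliations.
For compact K\"ahler manifolds, uniqueness up to automorphisms is due to Bando and Mabuchi for positive Einstein metrics (\cite{BM}), to Berman and Berndtsson for extremal metrics (\cite{BB}), and to Lahdili for weighted extremal metrics (\cite{L}).
Sekiya proved that a Sasaki-Einstein metric is unique when there are no non-trivial Hamiltonian holomorphic vector fields, and suggested that more general transverse K\"ahler structures could be treated (\cite{Se}).
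Nitta and Sekiya allowed such vector fields (\cite{NS}).
After the work of Guan and Zhang (\cite{GZ}), uniqueness was proved for Sasakian metrics of constant scalar curvature by Jin and Zhang (\cite{JZ}), and for Sasaki-extremal metrics by van Coevering (\cite{vC}).
In these Sasakian results the leaves are the orbits of a Reeb field.
For general taut foliations there is an existence theory, which begins with El Kacimi-Alaoui's transverse Calabi-Yau theorem (\cite{E}; see \cite{A} for recent work).
We prove the following uniqueness theorem, in which the leaves may have any dimension and need not be orbits of a group.

\begin{thm}\label{main}
Let $S$ be a compact connected manifold with a transversely holomorphic foliation $\F$, and let $\omega_0,\omega_1$ be transverse K\"ahler forms. Assume one of the following.
\begin{enumerate}
\item[(i)] $\Ric(\omega_0)=\lambda\omega_0$ and $\Ric(\omega_1)=\lambda\omega_1$ for a constant $\lambda$, and $[\omega_0]_B=[\omega_1]_B$ if $\lambda=0$.
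\item[(ii)] $\F$ is taut, $\omega_0$ and $\omega_1$ are extremal, and $[\omega_0]_B=[\omega_1]_B$.
\end{enumerate}
Then $g^*\omega_1=\omega_0$ for an automorphism $g$ of $(S,\F)$ which is a composition of flows of Hamiltonian holomorphic vector fields. In particular $\omega_0=\omega_1$ if there is no such field other than $0$.
\end{thm}

Reeb foliations are taut, so the theorem contains the Sasakian results above as statements about transverse metrics. We also prove a weighted version of (ii) (Theorem \ref{weighted}).
Part (i) has no hypothesis on the foliation, and one would like to remove tautness from (ii) as well. This is impossible.

\begin{thm}\label{counter}
For every $m\ge3$ there are a compact connected manifold with a transversely holomorphic foliation of complex codimension $m$, a transverse K\"ahler form $\omega$ and a basic function $\varphi$ with the following properties. Both $\omega$ and $\omega+\ddb\varphi$ are transverse K\"ahler forms of constant scalar curvature, and no diffeomorphism preserving the foliation carries one transverse metric to the other.
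\end{thm}

For $m=1$ a metric of constant scalar curvature is Einstein, and (i) excludes such an example. We do not know whether there is one for $m=2$.

The proof of Theorem \ref{main} follows the plan of Berman and Berndtsson: the K-energy is perturbed by a strictly convex functional, and two approximate critical points are compared. We join them by a solution of Chen's approximate geodesic equation (\cite{Ch}),
\[
(\ddot u-|\partial\dot u|^2)\,(\omega+\ddb u)^m=\varepsilon\,\omega^m .
\]
The main estimate compares the slopes of the K-energy at the two ends of this path (Proposition \ref{mono}). It uses the truncation of the entropy from \cite{BB} and a computation in the manner of Chen, Li and P\u{a}un (\cite{CLP}). Since only the two ends matter, no weak geodesic or pluripotential theory on the leaf space is needed. A further difficulty is that the automorphisms of a foliation do not form a finite-dimensional group. We therefore carry out the group-theoretic steps in a Lie algebra.

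Without tautness, integration by parts fails for basic forms and the linearized equation is not symmetric. Theorem \ref{counter} is obtained from a Hopf bifurcation of this equation on a foliation modelled on $\C H^2\times\C H^1$.

\section{Transversely K\"ahler foliation}

Throughout, $S$ is compact and connected, and all data are smooth unless a regularity class is specified.

\begin{defn}
A transversely holomorphic foliation $\F$ of codimension $m$ is given by charts $(x,z)\in\R^p\times\C^m$ such that, in each change of charts, the new $z$ is a holomorphic function of the old $z$ alone. A tensor on the normal bundle is basic if in each chart it is a tensor in $z$ alone. A transverse K\"ahler form is a basic $(1,1)$-form which is a K\"ahler form in each chart.
\end{defn}

All local formulas of K\"ahler geometry apply to basic tensors. For $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$ we put
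\[
\Delta=g^{j\bar k}\partial_j\partial_{\bar k},\qquad \Ric(\omega)=-\ddb\log\det g,\qquad s(\omega)=\tr_\omega\Ric(\omega),
\]
and $\nabla f=g^{j\bar k}f_{\bar k}\partial_j$, $\D f=\bar\partial\nabla f$. Repeated lower indices are summed in a unitary frame.
Basic functions attain their extrema, so the maximum principle applies to them. In particular a basic function with $\Delta f=0$ is constant.

A real basic vector field is a section of the normal bundle. We lift it to $S$ by a fixed splitting. The flow of the lift preserves $\F$, and its action on basic tensors does not depend on the splitting.

\begin{defn}
A Hamiltonian holomorphic vector field is a field $X=\nabla f$, where the potential $f$ is a complex basic function with $\D f=0$. These fields form a space $\gh$. We denote by $G$ the group generated by the flows of $\re X$, $X\in\gh$. The form $\omega$ is extremal if $\nabla s(\omega)\in\gh$.
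\end{defn}

We write $\omega_u=\omega+\ddb u$. The potential of $X$ for $\omega_u$ is $f+Xu$, so $\gh$ and $G$ are the same for $\omega$ and $\omega_u$. From $\iota_X\omega=i\bar\partial f$ we get, for $X=\nabla f$ and $X'=\nabla f'$ in $\gh$,
\begin{equation}\label{bracket}
\mathcal L_{\re X}\omega=\ddb\re f,\qquad [X,X']=\nabla(Xf'-X'f).
\end{equation}
If $f$ is real, then $\im X$ preserves $\omega$, and $\ad X$ acts on potentials as $X-\bar X=2i\im X$.

\begin{defn}
The foliation is taut if its leaves are minimal submanifolds for some Riemannian metric on $S$.
\end{defn}

We shall assume that $S$ is oriented. If it is not, we apply Facts \ref{mason} and \ref{ddbar} below on the orientation cover, take all integrals there, and average the function given by Fact \ref{ddbar}.

\begin{fac}[\cite{D}, \cite{Ma}; see also \cite{T}]\label{mason}
Every basic Riemannian metric on the normal bundle is induced by a bundle-like metric on $S$ whose mean curvature form $\kappa$ is basic, closed and basically coclosed. The last condition reads $\dv\kappa=|\kappa|^2$, where $\dv$ is the transverse divergence.
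\end{fac}

The next lemma is a variant of the vanishing theorems in \cite{MRT}.

\begin{lem}\label{taut}
If $\Ric(\omega)\ge0$, then $\F$ is taut.
\end{lem}

\begin{proof}
At a maximum point of $|\kappa|^2$ we have $d\dv\kappa=0$. Bochner's formula for the closed form $\kappa$ shows that its covariant derivative vanishes at this point. Hence $|\kappa|^2=\dv\kappa=0$ there, and $\kappa\equiv0$.
\end{proof}

\section{Basic form}

In Sections 3--5 the foliation is taut and $\omega$ is a transverse K\"ahler form. Let $\chi$ be the characteristic form of a metric with minimal leaves. For a basic $2m$-form $\beta$ we write $\int\beta=\int_S\beta\wedge\chi$. By Rummler's formula (\cite{R}), $\alpha\wedge d\chi=0$ for every basic $(2m-1)$-form $\alpha$, and therefore
\[
\int d\alpha=0 .
\]
Thus we may integrate by parts as on a compact K\"ahler manifold, and $\int$ is invariant under $G$. In particular the top basic cohomology group is not zero, which is the hypothesis of the following result.

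\begin{fac}[\cite{E}]\label{ddbar}
Two transverse K\"ahler forms in the same basic cohomology class differ by $\ddb u$ for a real basic function $u$.
\end{fac}

Let $\hat S$ be the bundle of unitary frames of the normal bundle. Its lifted foliation is transversely parallelized by the standard horizontal fields $H_j$ of the transverse Levi-Civita connection and the fundamental fields $K_l$ of an orthonormal basis of $\mathfrak u(m)$.

\begin{fac}[\cite{Mo}]
The leaf closures in $\hat S$ are the fibres of a $U(m)$-equivariant fibration over a compact manifold $W$. The fields $H_j,K_l$ project to vector fields which span $TW$.
\end{fac}

So basic functions on $S$ are the $U(m)$-invariant functions on $W$. We denote their H\"older spaces by $C_B^{k,\alpha}$.

\begin{lem}\label{linear}
\begin{enumerate}
\item Let $\mathcal A$ be an operator on basic functions on $S\times[0,1]$ which in each chart is a real second order elliptic operator in $(t,z)$ with $\mathcal A1=0$. Then $\mathcal A$ is an isomorphism from the functions in $C_B^{2,\alpha}$ vanishing at $t=0,1$ onto $C_B^{0,\alpha}$.
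\item An operator on basic functions on $S$ which equals $\Delta^2$ up to terms of lower order is Fredholm of index $0$ from $C_B^{4,\alpha}$ to $C_B^{0,\alpha}$. The same holds for the subspaces of functions invariant under a family of flows which preserve $\F$, $\omega$, the transverse complex structure and the operator.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\mathcal A$ in terms of covariant derivatives. Its coefficients are basic tensors, so their components are functions on $W\times[0,1]$. Replace the covariant derivatives by the $H_j$ and add $\sum K_l^2$. This gives a $U(m)$-invariant elliptic operator on $W\times[0,1]$ which kills constants and agrees with $\mathcal A$ on invariant functions. Its Dirichlet problem is uniquely solvable, and by uniqueness invariant data have invariant solutions. This proves 1.

The same construction shows that $\Delta-1\colon C_B^{k+2,\alpha}\to C_B^{k,\alpha}$ is an isomorphism, also on the invariant subspaces. An operator as in 2 is a compact perturbation of $(\Delta-1)^2$.
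\end{proof}

The Lichnerowicz operator is
\begin{equation}\label{lich}
\D^*\D f=f_{\bar j\bar kkj}=\Delta^2f+R_{k\bar j}f_{j\bar k}+s_kf_{\bar k}.
\end{equation}
Its kernel is $\Ker\D$, so $\gh$ is finite-dimensional.

\begin{lem}\label{sup}
There is $C$ such that $\int(\sup u-u)\,\omega^m\le C$ for all basic $u$ with $\omega_u>0$.
\end{lem}

\begin{proof}
Normalize $\sup u=0$. In a chart, $u$ plus a local potential of $\omega$ is subharmonic in $z$ and independent of $x$. By the mean value inequality, a lower bound for $u$ at one point bounds its $L^1$-norm in a neighbourhood of definite size. This in turn gives a point with a lower bound in each overlapping neighbourhood. Finitely many steps cover $S$.
\end{proof}

\section{Functionals on compact taut foliations}

Fix a real abelian subspace $\gt\subset\gh$, possibly $0$, with a basis $X_a=\nabla\mu^a$ whose potentials are real. A function is called invariant if it is basic and is killed by all $\im X_a$. The $\mu^a$ are invariant: by \eqref{bracket} the function $(\im X_b)\mu^a$ is constant, and it vanishes at a maximum of $\mu^a$. Put
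\[
\HH=\{u\mid u\text{ is real and invariant, }\omega_u>0\},\qquad \mu_u^a=\mu^a+X_au .
\]
A field in $\gt$ vanishes where its potential is maximal. Hence each linear combination of the $\mu_u^a$ has a maximum independent of $u$. It follows that $\mu_u=(\mu_u^a)$ takes values in the convex hull of $\mu(S)$.

Fix smooth real functions $v>0$ and $w$ near this convex hull. They are always evaluated at $\mu_u$. Subscripts $a,b$ on $v$ and on $h=\log v$ denote derivatives in these variables. From now on $\Delta$, $\nabla$, $\D$, traces and norms refer to $\omega_u$ unless indicated otherwise. We put
\[
dV_u=v\,\omega_u^m,\qquad \nu=v(\mu)\,\omega^m,\qquad \Delta_v=\Delta+h_aX_a .
\]
For a basic $(1,0)$-field $Y$, the function $\dv_vY=\dv Y+Yh$ has integral $0$ against $dV_u$. On invariant functions $\Delta_v=\dv_v\nabla$ is real and symmetric.

\begin{defn}[cf.\ \cite{L}]
The weighted scalar curvature of $u\in\HH$ is
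\[
s_v(u)=s(\omega_u)-v^{-1}\bigl(2v_a\Delta\mu_u^a+v_{ab}\langle X_a,X_b\rangle\bigr).
\]
We put $\EE(u)=w-s_v(u)$, and call $u$ a solution if $\EE(u)=0$.
\end{defn}

For $v=1$ and affine $w$, solutions are extremal metrics. Let
\[
\rho=\Ric(\omega),\quad r^a=-\Delta_\omega\mu^a,\quad \tr_v\rho=\tr\rho+h_ar^a,\quad E=\log\frac{\omega_u^m}{\omega^m},\quad F=E+h .
\]
Then $\partial_jr^a=\rho_{j\bar k}\overline{X_a^k}$, and
\begin{equation}\label{laph}
\Delta\mu_u^a=X_aE-r^a,\qquad \Delta_vh=h_a\Delta\mu_u^a+(h_{ab}+h_ah_b)\langle X_a,X_b\rangle .
\end{equation}
Together with $s(\omega_u)=\tr\rho-\Delta E$, these give $s_v(u)=\tr_v\rho-\Delta_vF$.

Let $u=u(t)$ be a path in $\HH$. We regard it as a function of $z^0\in\C$ through $t=z^0+\bar z^0$, and put
\[
\Omega=\omega+\ddb u,\qquad c=\ddot u-|\partial\dot u|^2,\qquad V=\partial_0-\nabla\dot u ,
\]
where $\Omega$ includes the derivatives in $z^0$. For $\beta=i\beta_{A\bar B}dz^A\wedge d\bar z^B$ write $\beta[V]=\beta_{A\bar B}V^A\overline{V^B}$. Then $\Omega[V]=V\dot u=c$. Since $\dot u$ is invariant, $V\mu_u^a=0$. We also set
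\[
Pf=(\ddb f)[V]+c\,\Delta_vf,\qquad \varrho=\rho[V]+c\tr_v\rho .
\]

\begin{lem}\label{calc}
For a family $f$ of real invariant functions we have
\begin{align}
\frac d{dt}\int f\,dV_u&=\int Vf\,dV_u,\label{c1}\\
\frac{d^2}{dt^2}\int f\,dV_u&=\int Pf\,dV_u,\label{c2}\\
\frac d{dt}\int\dot u\,\tr_v\rho\;dV_u&=\int\varrho\,dV_u,\label{c3}\\
PF-\varrho&=|\D\dot u|^2+\Delta_vc+c\,(\Delta_vF-\tr_v\rho).\label{c4}
\end{align}
\end{lem}

\begin{proof}
We have $\partial_t\,dV_u=(\dv_v\nabla\dot u)\,dV_u$. Integration by parts gives \eqref{c1} for every complex basic $f$. By conjugation it also holds with $\bar V$ in place of $V$.

In normal coordinates,
$\bar V(V^j)=-\ddot u_{\bar j}+\dot u_{l\bar j}\dot u_{\bar l}+\dot u_l\dot u_{\bar l\bar j}=-c_{\bar j}$. Hence
\begin{equation}\label{VV}
\bar VVf=(\ddb f)[V]-c_{\bar j}f_j .
\end{equation}
Applying \eqref{c1} twice and integrating the last term by parts, we get \eqref{c2}.

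Let $Y^k=\dot u_{\bar j}\rho_{j\bar k}$. As $\rho$ is closed, $V\tr\rho=-\dv Y$. Also $V(h_ar^a)=-h_a\dot u_{\bar j}\partial_jr^a=-Yh$. Thus $V\tr_v\rho=-\dv_vY$. Since $Y\dot u=\rho[V]$, formula \eqref{c3} follows from \eqref{c1}.

Finally $\dot E=\Delta\dot u$, $\ddot E=\Delta\ddot u-|\dot u_{j\bar k}|^2$ and $E_{j\bar k}-\rho_{j\bar k}=-R_{j\bar k}$, where $R_{j\bar k}$ is the Ricci tensor of $\omega_u$. By Bochner's formula for $\Delta|\partial\dot u|^2$,
\[
(\ddb E-\rho)[V]=\Delta\ddot u-|\dot u_{j\bar k}|^2-2\re\bigl((\Delta\dot u)_j\dot u_{\bar j}\bigr)-R_{j\bar k}\dot u_{\bar j}\dot u_k=\Delta c+|\D\dot u|^2 .
\]
Since $Vh=0$, \eqref{VV} gives $(\ddb h)[V]=c_{\bar j}h_j=h_aX_ac$. Adding these identities proves \eqref{c4}.
\end{proof}

By \eqref{c1}, $\int dV_u=\int\nu$ for all $u\in\HH$. By the symmetry of $\Delta_v$, there is a functional $L$ on the convex set $\HH$ with $\frac d{dt}L(u)=\int\dot u\,dV_u$. We also use Aubin's functional
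\[
I(u_0,u_1)=\int\phi\,(\omega_{u_0}^m-\omega_{u_1}^m)=\sum_{k=0}^{m-1}\int i\partial\phi\wedge\bar\partial\phi\wedge\omega_{u_0}^k\wedge\omega_{u_1}^{m-1-k},
\]
where $\phi=u_1-u_0$. It is positive unless $\phi$ is constant. The slope of the weighted K-energy along a path is
\[
N(t)=\int\dot u\,\EE(u)\,dV_u=\frac d{dt}\int F\,dV_u+\int\dot u\,(w-\tr_v\rho)\,dV_u .
\]
Lemma \ref{calc} gives
\begin{equation}\label{second}
\dot N=\int(PF-\varrho+cw)\,dV_u=\int\bigl(|\D\dot u|^2+c\,\EE(u)\bigr)\,dV_u .
\end{equation}

For $u\in\HH$ let $\mathcal K_u$ be the space of real invariant functions $f$ with $\D f=0$.

\begin{prop}\label{range}
Let $u$ be a solution and $\mathbb L$ the linearization of $\EE$ at $u$. Every real invariant function orthogonal to $\mathcal K_u$ in $L^2(dV_u)$ equals $\mathbb Lf$ for a real invariant function $f$.
\end{prop}

\begin{proof}
Formula \eqref{second} for the path $u+tf$ gives $\int f\,\mathbb Lf\,dV_u=\int|\D f|^2dV_u$. So $\Ker\mathbb L\subset\mathcal K_u$. Moreover this quadratic form is non-negative and vanishes on $\Ker\mathbb L$. By polarization, $\Ker\mathbb L$ is orthogonal to the image of $\mathbb L$.

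The leading term of $\mathbb L$ is $\Delta^2$. By Lemma \ref{linear} and elliptic regularity in charts, the image of the smooth invariant functions has codimension at most $\dim\Ker\mathbb L$ among them. So it is the whole orthogonal complement of $\Ker\mathbb L$.
\end{proof}

\begin{prop}\label{balance}
For every solution $u$ there are a solution $u'$ and an element $g\in G$ fixing each $X_a$ such that $\omega_{u'}=g^*\omega_u$ and
\begin{equation}\label{orth}
\int f\,(\nu-dV_{u'})=0\qquad\text{for all }f\in\mathcal K_{u'} .
\end{equation}
\end{prop}

\begin{proof}
Let $\gp=\{\nabla f\mid f\in\mathcal K_u\}$. By \eqref{bracket}, $\gp$ commutes with $\gt$ and $[\gp,\gp]\subset i\gp$. For $Y\in\gp$ take the potential $f$ with $\int f\,dV_u=0$. Let $g_Y$ be the time one map of $\re Y$, and put
\[
u_Y=u+\int_0^1g_{tY}^*f\,dt .
\]
Then $u_Y\in\HH$ and $\omega_{u_Y}=g_Y^*\omega_u$. The functions $\mu^a_{u_Y}$ and $g_Y^*\mu^a_u$ are potentials of $X_a$ for this form and have the same maximum, so they are equal. Thus $u_Y$ is a solution, and $\mathcal K_{u_Y}=g_Y^*\mathcal K_u$.

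Consider $J(Y)=\int u_Y\,\nu-L(u_Y)$ on the finite-dimensional space $\gp$. The second term is constant, because $\frac d{dt}L(u_{tY})=\int g_{tY}^*(f\,dV_u)=0$. The function $f$ is non-decreasing along the flow of $\re Y$, so $\sup u_Y\ge\max f+\min u$. By Lemma \ref{sup},
\[
J(Y)\ge(\max f)\int\nu-C .
\]
Since $\max f$ is positively homogeneous in $Y$ and positive for $Y\neq0$, the function $J$ attains a minimum at some $Y$.

Vary $Y$ in a direction $Z\in\gp$. By the formula for the variation of a flow, the derivative of $g_Y^*\omega_u$ is $g_Y^*\mathcal L_{\re Z'}\omega_u$, where
\[
Z'=\int_0^1(g_{tY})_*Z\,dt=\int_0^1e^{-tA}Z\,dt,\qquad A=\tfrac12\ad Y .
\]
The odd powers of $A$ contribute an element of $i\gp$, whose real part preserves $\omega_u$. The even powers contribute $\nabla f'=\int_0^1\cosh(tA)Z\,dt\in\gp$, with $f'\in\mathcal K_u$. So the derivative of $u_Y$ is $g_Y^*f'$ plus a constant, and
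\[
\int g_Y^*f'\,(\nu-dV_{u_Y})=0 .
\]
On potentials $A$ acts as $i\im Y$, which is self-adjoint in $L^2(\omega_u^m)$. Hence $A$ has real eigenvalues and $\int_0^1\cosh(tA)\,dt$ is invertible on $\gp$. Therefore $f'$ runs through all of $\mathcal K_u$ modulo constants, and $u'=u_Y$ satisfies \eqref{orth}.
\end{proof}

\section{Monge-Amp\`ere equation}

Given $u_0,u_1\in\HH$, we look for a path $u(t)$ in $\HH$ with
\begin{equation}\label{MA}
c\,\omega_u^m=\varepsilon\,\omega^m,\qquad u(0)=u_0,\qquad u(1)=u_1 .
\end{equation}
We call a constant \emph{uniform} if it depends only on the fixed data, on a bound for $\|u_j\|_{C^2}$ and on a positive lower bound for $\omega_{u_j}$, $j=0,1$.

\begin{prop}\label{geod}
For $0<\varepsilon\le1$, equation \eqref{MA} has a solution which is smooth on $S\times[0,1]$. It satisfies $|u|+|\dot u|\le C$ and $\omega_u\le C\omega$ with a uniform constant $C$.
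\end{prop}

For $R\ge1$ put $\Omega_R=\omega+R\,i\,dz^0\wedge d\bar z^0$. Then $c\,\omega_u^m/\omega^m=\Omega^{m+1}/\Omega_1^{m+1}$. Let
\[
\underline u=(1-t)u_0+tu_1-At(1-t),
\]
with associated form $\underline\Omega$. For a large uniform $A$ we have $\underline\Omega\ge a\Omega_1$ with a uniform $a>0$, and $\underline f=\underline\Omega^{m+1}/\Omega_1^{m+1}\ge1$. For $\theta\in[0,1]$ we consider
\begin{equation}\label{path}
\Omega^{m+1}=f\,\Omega_1^{m+1},\qquad\Omega>0,\qquad f=(1-\theta)\underline f+\theta\varepsilon ,
\end{equation}
for real basic $u$ with boundary values $u_0,u_1$. The function $\underline u$ solves it for $\theta=0$. Any solution is invariant, because $(\im X_a)u$ is annihilated by $\Delta_\Omega$ and vanishes at $t=0,1$. So it suffices to show that the set of $\theta$ for which \eqref{path} is solvable is open and closed, and to check the bounds at $\theta=1$.

\subsection{Openness}

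The linearization of $\log(\Omega^{m+1}/\Omega_1^{m+1})$ is $\Delta_\Omega$, to which Lemma \ref{linear} applies. The implicit function theorem gives solutions in $C_B^{2,\alpha}$ for nearby $\theta$. They are smooth by Schauder theory in charts.

\subsection{Estimates for closedness}

The estimates below are those of Yau \cite{Y}, Guan \cite{G}, Chen \cite{Ch} and He \cite{H}. We give the details to show that only the maximum principle and local arguments are involved. Constants may depend on $\varepsilon$, but not on $\theta$.

Let $\psi=u-\underline u$. Since $f\le\underline f$, the inequality of the means gives $\Delta_\Omega\psi=m+1-\tr_\Omega\underline\Omega\le0$. Hence $\psi\ge0$. As $u$ is convex in $t$, we get
\begin{equation}\label{C0}
0\le\psi\le At(1-t),\qquad|\dot u|\le\sup|u_1-u_0|+A .
\end{equation}

\begin{lem}\label{lap}
Let $T_R=\tr_\omega\omega_u+\ddot u/R$ for $1\le R\le\infty$. Then
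\[
\sup T_R\le C\Bigl(1+\sup_{t=0,1}T_R\Bigr),
\]
and $C$ is uniform when $f=\varepsilon$.
\end{lem}

\begin{proof}
For finite $R$ we have $T_R=\tr_{\Omega_R}\Omega$. The curvature of $\Omega_R$ is that of $\omega$, and $\Ric(\Omega)=\rho-\ddb\log f$. So the Aubin-Yau inequality gives
\[
\Delta_\Omega\log T_R\ge-\frac{\tr_{\Omega_R}(\rho-\ddb\log f)}{T_R}-B\tr_\Omega\Omega_1 ,
\]
where $B$ depends only on $\omega$. The inequality persists as $R\to\infty$. Suppose that $\log T_R-a^{-1}(B+1)\psi$ has an interior maximum at which $T_R\ge1$. At that point $\tr_\Omega\Omega_1\le C$, and hence
\[
T_R\le\tr_{\Omega_1}\Omega\le f\,(\tr_\Omega\Omega_1)^m\le C .
\]
The lemma now follows from \eqref{C0}.
\end{proof}

The case $R=\infty$ gives $\omega_u\le C\omega$. With \eqref{C0}, this proves the uniform bounds in Proposition \ref{geod}. It also bounds $\Delta_\omega u$ on each slice, so the first derivatives of $u$ in $z$ are bounded by the interior estimate for $\Delta_\omega$.

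\begin{lem}\label{bdry}
We have $\ddot u\le C$ at $t=0,1$.
\end{lem}

\begin{proof}
Put $\beta=\psi+Bt(1-t)$, with a new large constant $B$. By the inequality of the means, $\tr_\Omega(\frac a2\Omega_1+2B\,i\,dz^0\wedge d\bar z^0)\ge m+1$. Therefore
\[
\Delta_\Omega\beta=m+1-\tr_\Omega(\underline\Omega+2B\,i\,dz^0\wedge d\bar z^0)\le-\tfrac a2\tr_\Omega\Omega_1 .
\]
Take a chart of fixed size centred at a given point of $S$, and let $\partial_*$ be a real coordinate derivative in $z$. Differentiating \eqref{path}, and using that $\tr_\Omega\Omega_1$ has a positive lower bound, we get $|\Delta_\Omega\partial_*\psi|\le C\tr_\Omega\Omega_1$.

For $B_1\gg B_2\gg1$ the functions $B_1\beta+B_2|z|^2\pm\partial_*\psi$ are $\Omega$-superharmonic on $\{|z|\le r\}\times[0,1]$, and non-negative on its boundary. Hence $|\partial_*\psi|\le B_1\beta\le Ct(1-t)$ at $z=0$. This bounds $\partial\dot u$ at $t=0,1$. The equation $\ddot u=|\partial\dot u|^2+f\omega^m/\omega_u^m$ then bounds $\ddot u$ there.
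\end{proof}

Lemmas \ref{lap} and \ref{bdry} and the equation give $C^{-1}\Omega_1\le\Omega\le C\Omega_1$. We now use the Evans-Krylov theorem in the following local form.

\begin{fac}[\cite{W}, \cite{SS}]
Let $U$ be smooth on a closed ball or half ball in $\C^n$, with $C^{-1}\le(U_{A\bar B})\le C$. Then, for some $\alpha>0$, the $C^{2,\alpha}$-norm of $U$ on the concentric ball or half ball of half the radius is bounded. The bound depends only on $n$, the radius, $C$, $\sup|U|$, the $C^2$-norm of $\log\det(U_{A\bar B})$, and the $C^4$-norm of $U$ on the flat boundary.
\end{fac}

We apply it to local potentials of $\Omega$. Schauder estimates bound all higher derivatives, and closedness follows from the Arzel\`a-Ascoli theorem. Proposition \ref{geod} is proved.

\subsection{Monotonicity of the slopes}

\begin{prop}\label{mono}
The solution of \eqref{MA} satisfies, with a uniform constant $C$,
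\begin{align}
N(1)-N(0)&\ge-C\varepsilon,\label{m1}\\
\Bigl[\int\dot u\,(\nu-dV_u)\Bigr]_{t=0}^{t=1}&\ge C^{-1}I(u_0,u_1)-C\varepsilon.\label{m2}
\end{align}
\end{prop}

\begin{proof}
All constants in this proof are uniform. Note that $c=\varepsilon e^{-E}>0$ and $\int c\,dV_u\le C\varepsilon$.

Choose $B>0$ with $B\omega\ge\rho$. Put $F_0=-Bu-B'$, where $B'$ is so large that $F>F_0+2$ at $t=0,1$. Let $\Theta$ be a smooth convex function with $\Theta(x)=0$ for $x\le-1$ and $\Theta(x)=x$ for $x\ge1$. The function $\tilde F=F_0+\Theta(F-F_0)$ equals $F$ near $t=0,1$. So we may replace $F$ by $\tilde F$ in the expression for $N(0)$ and $N(1)$, and Lemma \ref{calc} gives
\begin{equation}\label{trunc}
N(1)-N(0)=\int_0^1\!\!\int(P\tilde F-\varrho+cw)\,dV_u\,dt .
\end{equation}
The second order part of $P$ is non-negative. Hence, with $\vartheta=\Theta'(F-F_0)\in[0,1]$,
\[
P\tilde F-\varrho\ge\vartheta\,(PF-\varrho)+(1-\vartheta)(PF_0-\varrho).
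\]

For the second term we use $\Omega[V]=c$ and the boundedness of $X_au=\mu_u^a-\mu^a$:
\[
PF_0-\varrho=(B\omega-\rho)[V]+c\tr(B\omega-\rho)-c\bigl(B(m+1)+Bh_aX_au+h_ar^a\bigr)\ge-Cc .
\]

For the first term, $c=\varepsilon e^{-E}$ gives $\Delta_vc+c\Delta_vF=c\,(|\partial E|^2+\Delta_vh)$. Since $\omega_u\le C\omega$, the norms $|X_a|$ are bounded, and \eqref{laph} gives $\Delta_vh\ge-C|\partial E|-C$. By \eqref{c4},
\[
PF-\varrho\ge-Cc\,(1+\tr\omega).
\]
Where $\vartheta>0$ we have $F>F_0-1\ge-C$, and so $c\le C\varepsilon$. Altogether, the integrand in \eqref{trunc} is at least $-C\varepsilon(1+\tr\omega)-Cc$. Since $v$ is bounded and $\int(\tr\omega)\,\omega_u^m=m\int\omega^m$, we obtain \eqref{m1}.

By \eqref{c1}, the left side of \eqref{m2} is at least $\int(\dot u(1)-\dot u(0))\,\nu-C\varepsilon$. Put $\phi=u_1-u_0$. Convexity in $t$ gives $\dot u(0)\le\phi\le\dot u(1)$. Also $\int\dot u\,\omega_u^m$ is increasing, by \eqref{c1} with $v=1$. Therefore
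\[
I(u_0,u_1)\le\int(\phi-\dot u(0))\,\omega_{u_0}^m+\int(\dot u(1)-\phi)\,\omega_{u_1}^m\le C\int(\dot u(1)-\dot u(0))\,\nu ,
\]
which proves \eqref{m2}.
\end{proof}

\section{Proof of the main theorem}

We begin with the weighted equation.

\begin{thm}\label{weighted}
Let $\F$ be taut, and let $\omega,\gt,v,w$ be as in Section 4. If $u_0,u_1\in\HH$ satisfy $s_v(u_j)=w(\mu_{u_j})$, then $g^*\omega_{u_1}=\omega_{u_0}$ for some $g\in G$ which fixes every field in $\gt$.
\end{thm}

\begin{proof}
By Proposition \ref{balance} we may assume that $u_0$ and $u_1$ satisfy \eqref{orth}. We show that then $\omega_{u_0}=\omega_{u_1}$. Let $\mathbb L_j$ be the linearization of $\EE$ at $u_j$. Proposition \ref{range} gives invariant functions $f_j$ with
\[
(\mathbb L_jf_j)\,dV_{u_j}=dV_{u_j}-\nu .
\]
For small $\delta>0$ put $u_j^\delta=u_j+\delta f_j$ and
\[
\sigma(u)=\EE(u)\,dV_u+\delta\,(\nu-dV_u).
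\]
The terms of first order in $\delta$ cancel, so $|\sigma(u_j^\delta)|\le C\delta^2\omega^m$.

Join $u_0^\delta$ to $u_1^\delta$ by the solution of \eqref{MA}. Uniform constants are independent of $\delta$ and $\varepsilon$. By Propositions \ref{geod} and \ref{mono},
\[
C\delta^2\ge\Bigl[\int\dot u\,\sigma(u)\Bigr]_{t=0}^{t=1}\ge C^{-1}\delta\,I(u_0^\delta,u_1^\delta)-C\varepsilon .
\]
Let $\varepsilon\to0$, divide by $\delta$, and let $\delta\to0$. We get $I(u_0,u_1)=0$, so $u_1-u_0$ is constant.
\end{proof}

The next lemma puts two extremal metrics into this setting. It is a Lie algebra form of results of Calabi (\cite{Ca}) and of Futaki and Mabuchi (\cite{FM}).

\begin{lem}\label{conj}
Let $\F$ be taut, and let $\omega_0,\omega_1$ be extremal with $[\omega_0]_B=[\omega_1]_B$. Take $\omega=\omega_0$ and $v=1$. There are $g\in G$, a space $\gt$, an affine function $w$ and $u\in\HH$ such that $g^*\omega_1=\omega_u$ and both $0$ and $u$ are solutions.
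\end{lem}

\begin{proof}
By Fact \ref{ddbar} the two forms have the same $\gh$ and $G$. Fix $j\in\{0,1\}$ and work with $\omega_j$. Let $\gp_j\subset\gh$ consist of the fields with real potentials. Then $\gp_j\cap i\gp_j=0$ and $[\gp_j,\gp_j]\subset i\gp_j$. Let $\gt_j$ be a maximal abelian subspace of $\gp_j$ containing $X=\nabla s(\omega_j)$.

Suppose that $\nabla f\in\gh$ commutes with $\gt_j$. Then $(X-\bar X)f$ is constant and has integral $0$, so it vanishes. By \eqref{lich},
\[
\overline{\D^*\D\bar f}=\D^*\D f+(X-\bar X)f=0 .
\]
Hence $\D\bar f=0$, that is, $\nabla f=Y_1+iY_2$ with $Y_1,Y_2\in\gp_j$. Both $Y_1$ and $Y_2$ commute with $\gt_j$, so they lie in $\gt_j$. Thus $\gt_j^\C=\gt_j+i\gt_j$ is its own centralizer in $\gh$. The operators $\ad Y$, $Y\in\gt_j$, are self-adjoint on potentials, so $\gt_j^\C$ is also its own normalizer. It is therefore a Cartan subalgebra of $\gh$.

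Any two Cartan subalgebras of a finite-dimensional complex Lie algebra are conjugate by a product of automorphisms $e^{\ad Y}$ (\cite{Bo}). These automorphisms of $\gh$ are induced by elements of $G$. After pulling back $\omega_1$, we may assume $\gt_0^\C=\gt_1^\C$.

Write $Y\in\gt_1$ as $Y_1+iY_2$ with $Y_1,Y_2\in\gt_0$, and let $f_2$ be the real potential of $Y_2$ for $\omega_0$. Then $(\im Y)f_2=|\partial f_2|^2_{\omega_0}$. Since $\im Y$ preserves $\omega_1$, this function has integral $0$ against $\omega_1^m$. So $Y_2=0$, and $\gt_1=\gt_0=:\gt$.

Write $\omega_1=\omega_u$. For $Y\in\gt$ the function $(\im Y)u$ is pluriharmonic and vanishes at a maximum of $u$, so $u\in\HH$. There are affine functions $w,w'$ with $s(\omega_0)=w(\mu)$ and $s(\omega_1)=w'(\mu_u)$. Put $\ell=w-w'$. Along any path in $\HH$ we have $V\mu_u=0$, and $Vs(\omega_u)=-\D^*\D\dot u$ by \eqref{lich}. Hence \eqref{c1} gives
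\[
\frac d{dt}\int\ell(\mu_u)\bigl(w(\mu_u)-s(\omega_u)\bigr)\,\omega_u^m=\int\langle\D\dot u,\D\ell(\mu_u)\rangle\,\omega_u^m=0 .
\]
The integral on the left is $0$ at $\omega_0$, and is $\int\ell(\mu_u)^2\omega_1^m$ at $\omega_1$. So $s(\omega_1)=w(\mu_u)$.
\end{proof}

We can now prove the first theorem of the introduction.

\begin{mainthm}
Let $\omega_0,\omega_1$ be transverse K\"ahler forms on $(S,\F)$. Assume either (i) that they are Einstein with the same constant $\lambda$, and cohomologous if $\lambda=0$, or (ii) that $\F$ is taut and they are extremal and cohomologous. Then $g^*\omega_1=\omega_0$ for some $g\in G$.
\end{mainthm}

\begin{proof}
Case (ii) follows from Lemma \ref{conj} and Theorem \ref{weighted}.

In case (i) the function $E=\log(\omega_1^m/\omega_0^m)$ is basic, and $\lambda(\omega_1-\omega_0)=-\ddb E$. If $\lambda\ge0$, the two forms are cohomologous and $\F$ is taut by Lemma \ref{taut}, so we are in case (ii). If $\lambda<0$, then $\omega_1\le\omega_0$ at a maximum of $E$, which gives $E\le0$. By symmetry $E=0$, and $\omega_1=\omega_0$.
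\end{proof}

\section{A foliation which is not taut}

In this section we prove Theorem \ref{counter}. On $\C^3$ put
\[
y_1=\im z_2-|z_1|^2,\qquad y_2=\im z_3,\qquad t_j=\log y_j,\qquad\alpha_j=-\ddb t_j .
\]
The domains $U_1=\{y_1>0\}\subset\C^2$ and $U_2=\{y_2>0\}\subset\C$ are complex hyperbolic spaces. The forms $y_1^{-1/2}dz_1$, $\partial t_1$, $\partial t_2$ are a unitary coframe for $\alpha_1+\alpha_2$, whose Ricci form is $-3\alpha_1-2\alpha_2$.

\subsection{The compact manifold}

Let $\mathcal O=\mathbb Z[\sqrt2]$, with Galois conjugation $*$. Let $\gamma=3+2\sqrt2$ and $\Lambda=\gamma^n$ for an integer $n\ge1$ to be chosen later. Note that $\Lambda^*=\Lambda^{-1}$.

The Heisenberg group $H=\C\times\R$ has the product
\[
(p,q)(p',q')=(p+p',\,q+q'+2\im p\overline{p'}).
\]
It acts on $U_1$ by $(z_1,z_2)\mapsto(z_1+p,\,z_2+q+2i\bar pz_1+i|p|^2)$, simply transitively on each level set of $t_1$. The group $\Gamma=(\mathcal O+i\mathcal O)\times\mathcal O$ is a cocompact lattice in $H\times H$ under the embedding $(\mathrm{id},*)$, so it acts on $U_1\times H$. The map
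\[
(z_1,z_2,p,q)\mapsto(\Lambda z_1,\Lambda^2z_2,\Lambda^{-1}p,\Lambda^{-2}q)
\]
normalizes this action and adds $2\log\Lambda$ to $t_1$. The quotient $S_1$ of $U_1\times H$ by $\Gamma$ and this map is a compact nilmanifold bundle over a circle. It is foliated by the images of the factors $H$.

Similarly let $S_2$ be the quotient of $U_2\times\R$ by the maps
\[
(z_3,x)\mapsto(z_3+q,\,x+q^*)\quad(q\in\mathcal O),\qquad(z_3,x)\mapsto(\Lambda^2z_3,\Lambda^{-2}x).
\]
This is Carri\`ere's flow on a hyperbolic torus bundle (\cite{Car}).

The product $S=S_1\times S_2$ carries a transversely holomorphic foliation of codimension $3$. The forms $\alpha_1,\alpha_2$ are basic. So is every function of $(t_1,t_2)$ which has period $2\log\Lambda$ in each variable.

\subsection{Bifurcation}

Let $k,b,\delta>0$ and $\tau=kt_1-\delta^2t_2$. For a small $2\pi$-periodic function $\varphi(\tau)$ we consider, on $U_1\times U_2$,
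\[
\omega=\alpha_1+\frac\delta b\,\alpha_2,\qquad\omega_\varphi=\omega+\ddb\varphi .
\]
In the above coframe, $\omega_\varphi$ and $-\Ric(\omega_\varphi)$ have the matrices
\[
\mathsf G=\mathrm{diag}(A,A,A_2)+\varphi''ee^{T},\qquad
\mathsf R=\mathrm{diag}(3-kF',\,3-kF',\,2+\delta^2F')+F''ee^{T},
\]
where primes denote $d/d\tau$, $e=(0,k,-\delta^2)^T$, and
\begin{gather*}
A=1-k\varphi',\qquad A_2=\frac\delta b(1+b\delta\varphi'),\qquad Q=\frac{k^2}A+\frac{\delta^4}{A_2},\\
F=\log\frac{\omega_\varphi^3}{\omega^3}=\log\bigl(A^2(1+b\delta\varphi')(1+Q\varphi'')\bigr).
\end{gather*}
We have $s(\omega_\varphi)=-\tr(\mathsf G^{-1}\mathsf R)$ and
\[
\mathsf G^{-1}=\mathrm{diag}\Bigl(\frac1A,\frac1A,\frac1{A_2}\Bigr)-\frac{\varphi''}{1+Q\varphi''}\,\hat e\hat e^T,\qquad\hat e=\Bigl(0,\frac kA,-\frac{\delta^2}{A_2}\Bigr)^T .
\]
The quantity $\delta^2/A_2$ is smooth in $\delta$ and vanishes at $\delta=0$. The only term of $s(\omega_\varphi)$ which is singular at $\delta=0$ is
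\[
-\frac2{A_2}=-\frac{2b}\delta+\frac{2b^2\varphi'}{1+b\delta\varphi'} .
\]
Hence $\Phi(\varphi,k,b,\delta)=s(\omega_\varphi)+2b/\delta$ extends smoothly across $\delta=0$. With $B=A+k^2\varphi''$ and $F=\log(AB)$, its value there is
\begin{equation}\label{limit}
\Phi(\varphi,k,b,0)=s_1+2b^2\varphi',\qquad s_1=-\frac{3-kF'}A-\frac{3-kF'+k^2F''}B .
\end{equation}
Also $\Phi(0,k,b,\delta)=-6$.

\begin{lem}\label{hopf}
For $(\varepsilon,\delta)$ near $(0,0)$ there are continuous functions $k(\varepsilon,\delta)$, $b(\varepsilon,\delta)$, with $k(0,0)=1$ and $b(0,0)=\sqrt5$, and smooth periodic functions $\varphi_{\varepsilon,\delta}$, such that $\Phi(\varphi_{\varepsilon,\delta},k,b,\delta)$ is constant in $\tau$. The function $\varphi_{\varepsilon,\delta}$ is $O(\varepsilon)$ in $C^4$, and is not constant if $\varepsilon\ne0$.
\end{lem}

\begin{proof}
This is the usual argument for Hopf bifurcation (\cite{CR}). The linearization of \eqref{limit} at $\varphi=0$ is $-\Delta_1^2+3\Delta_1+2b^2\partial_\tau$, where $\Delta_1=k^2\partial_\tau^2-2k\partial_\tau$. It multiplies $e^{il\tau}$ by
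\[
\sigma_l=l^2k^2-l^4k^4+il\,(2b^2-4l^2k^3-6k).
\]
At $(k,b)=(1,\sqrt5)$ we have
\[
\sigma_l=l(1-l^2)(l+4i),\qquad\partial_k\sigma_1=-2-18i,\qquad\partial_b\sigma_1=4\sqrt5\,i .
\]
Let $\psi$ range over the real functions in the Sobolev space $H^5(\R/2\pi\mathbb Z)$ whose Fourier modes $0,\pm1$ vanish. Let $\Pi$ subtract the mean value. The map
\[
(\psi,k,b;\varepsilon,\delta)\longmapsto\varepsilon^{-1}\,\Pi\,\Phi\bigl(\varepsilon(\cos\tau+\psi),k,b,\delta\bigr)\in\Pi H^1
\]
extends smoothly to $\varepsilon=0$ and vanishes at $(0,1,\sqrt5;0,0)$. Its derivative in $(\psi,k,b)$ at this point is an isomorphism. Indeed $|\sigma_l|$ is comparable to $l^4$ for $|l|\ge2$, and $\partial_k\sigma_1,\partial_b\sigma_1$ are independent over $\R$. The implicit function theorem gives $\varphi_{\varepsilon,\delta}=\varepsilon(\cos\tau+\psi)$. It is smooth because it solves a non-singular ordinary differential equation.
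\end{proof}

For $\varphi$ to descend to a compact manifold, $k$ must lie in a countable set. The next lemma shows that $k$ does vary along the branch.

\begin{lem}\label{period}
If $\varepsilon\ne0$, then $k(\varepsilon,0)\neq1$.
\end{lem}

\begin{proof}
Put $t=\tau/k$, $\xi=\log A-t$ and $\theta=B/A^2$. Since $B=A-dA/dt$, we have $d\xi/dt=-B/A<0$. So $A$ and $\theta$ are functions of $\xi$ of period $2\pi/k$. With $D=d/d\xi$ we find
\[
DA=A-\frac1\theta,\qquad F=\log(A^3\theta),\qquad3-\frac{dF}{dt}=A\,(D+3)\theta .
\]
Substitution in \eqref{limit} gives $s_1=-(D+2)(D+3)\theta$. As $\varphi'=(1-A)/k$, the equation becomes
\begin{equation}\label{ode}
(D+2)(D+3)\theta+\frac{2b^2}kA=\text{const}.
\end{equation}
Applying $D-1$, we obtain
\[
(D^3+4D^2+D-6)\theta-\frac{2b^2}{k\theta}=\text{const}.
\]
Multiply by $D\theta$ and integrate over a period. The result is
\[
\int(D^2\theta)^2\,d\xi=\int(D\theta)^2\,d\xi .
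\]
If $k=1$, this forces $\theta$ to be a trigonometric polynomial of degree at most $1$. By the equation, $1/\theta$ is then a trigonometric polynomial too, so $\theta$ is constant. By \eqref{ode}, $A$ is constant. Hence the periodic function $\varphi$ is constant, contrary to Lemma \ref{hopf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix a small $\varepsilon_0>0$, and let $\mathcal Q$ be the dense set $(\pi/\log\gamma)\,\mathbb Q$. By Lemma \ref{period} and continuity, there is a small $\delta>0$ with $\delta^2\in\mathcal Q$ and $k(\varepsilon_0,\delta)\ne k(0,\delta)$. By the intermediate value theorem, $k=k(\varepsilon,\delta)\in\mathcal Q$ for some $\varepsilon\in(0,\varepsilon_0)$. Choose $n$ so that $k\log\Lambda$ and $\delta^2\log\Lambda$ lie in $\pi\mathbb Z$. Then $\varphi=\varphi_{\varepsilon,\delta}(\tau)$ is a non-constant basic function on $S$. Both $\omega$ and $\omega_\varphi$ are transverse K\"ahler forms of constant scalar curvature.

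The Ricci eigenvalues of $\omega$ are constant. One Ricci eigenvalue of $\omega_\varphi$ is $-(3-kF')/(1-k\varphi')$. Suppose that it is constant. Averaging over a period shows that the constant is $-3$, so $F-3\varphi$ is constant. But $F\le0$ at a maximum of $\varphi$, and $F\ge0$ at a minimum. This makes $\varphi$ constant, a contradiction. Hence no diffeomorphism preserving the foliation carries one transverse metric to the other.

For $m>3$ take the product with $\C P^{m-3}$, foliated by points, and add the Fubini-Study form to both metrics. The same Ricci eigenvalue distinguishes them.
\end{proof}

\end{document}
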